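\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\def\R{\mathbb R}\def\N{\mathbb N}\def\E{\mathbb E}\def\H{\mathbb H}
\def\F{\mathscr F}\def\C{\mathscr C}\def\X{\mathscr X}
\def\d{\mathrm d}\def\e{\mathrm e}
\def\<{\langle}\def\>{\rangle}
\def\Lip{\operatorname{Lip}}\def\Law{\operatorname{Law}}\def\Ent{\operatorname{Ent}}

\title{\bf Lipschitz Transport and Applications for SDEs in Hilbert Space with Bounded Measurable Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an Ornstein--Uhlenbeck process on a Hilbert space be perturbed by an arbitrary bounded adapted drift. We prove that its law at any fixed time is the law of a Lipschitz functional of the unperturbed path. Consequently, the transition probabilities and the invariant measure of an equation with bounded Borel drift are Lipschitz images of a Gaussian measure. This is a theorem of Caffarelli type which needs no continuity, smallness or gradient structure of the drift. The Lipschitz constant is independent of the dimension, uniform in time in the dissipative case, and of optimal form for both small and large drifts. Gaussian isoperimetric, log-Sobolev, Talagrand and Maurey--Pisier inequalities follow.
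\end{abstract}

\section{Introduction}

Let $(\H,\<\cdot,\cdot\>,|\cdot|)$ be a separable Hilbert space, of finite or infinite dimension, and let $W$ be a cylindrical Brownian motion on $\H$ with respect to a filtration $(\F_t)_{t\ge0}$. We study
\begin{equation}\label{E1}
\d X_t=(AX_t+\beta_t)\,\d t+\d W_t
\end{equation}
under two assumptions.
\begin{enumerate}
\item[{\bf (a1)}] $A$ is self-adjoint and has an orthonormal eigenbasis $\{e_k\}$, with $Ae_k=-\lambda_ke_k$, $0\le\lambda_1\le\lambda_2\le\cdots$, and $\sum_k(1+\lambda_k)^{\varepsilon-1}<\infty$ for some $\varepsilon\in(0,1)$. We write $\kappa=\lambda_1$.
\item[{\bf (a2)}] $X_0$ is $\F_0$-measurable, $\beta$ is progressively measurable, and $|\beta_t|\le L$ for a constant $L$.
\end{enumerate}
The solution is understood in the mild sense:
$$X_t=Z_t+\int_0^t\e^{(t-s)A}\beta_s\,\d s,\qquad Z_t:=\e^{tA}X_0+\int_0^t\e^{(t-s)A}\,\d W_s.$$
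The Ornstein--Uhlenbeck process $Z$ has continuous paths by {\bf (a1)}, see \cite{DZ}. The main example is $\beta_t=b_t(X_t)$ with $b$ bounded and Borel, as in \cite{DFPR}. Weak solutions of path-dependent and McKean--Vlasov equations with bounded drift are covered too.

We first recall what is known about the law of $X_t$. Wang \cite{W16} showed that several consequences of the Bakry--\'Emery curvature condition survive a Dini continuous perturbation of the drift. They include the Poincar\'e inequality for the transition probabilities, and he allows multiplicative noise. For non-gradient drifts on $\R^d$, Poincar\'e and log-Sobolev inequalities for invariant measures and time marginals were obtained in \cite{M23,MW,MRW,HKR}. Time-uniform Gaussian isoperimetry for Langevin diffusions is studied in \cite{U26}. All these results use some regularity of the drift.

A stronger property than any of these inequalities is to be a Lipschitz image of a Gaussian measure, since then all of them are inherited at once. Caffarelli \cite{C00} proved this for strongly log-concave measures, and Kim and Milman \cite{KM} gave a construction by heat flow. Dimension-free results are also known for Gaussian mixtures with bounded centres \cite{MS}, and for log-Lipschitz perturbations \cite{FMS,BP,CE,G26}. The corresponding log-Sobolev inequalities are in \cite{CCN} and \cite{AS}. These transport theorems start from pointwise information on the density of the target. For \eqref{E1} the density is not explicit and the drift has no derivatives. To our knowledge, no dimension-free Lipschitz transport was known in this situation, even on $\R^d$.

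Fix $T>0$, let $\C=C([0,T];\H)$, and put (with $1/0=\infty$)
$$T_*=T\wedge\kappa^{-1},\qquad \Lambda=L\sqrt{T_*},\qquad \|z\|_*=\sup_{T-T_*\le t\le T}|z_t|\quad(z\in\C).$$
The letter $C$ always denotes a universal constant, which may change from line to line.

\begin{thm}\label{T1.1}
Assume {\bf (a1)} and {\bf (a2)}. With $K=\e^{C(\Lambda+\Lambda^2)}$, there is a map $\Psi:\C\to\H$ with the following properties.
\begin{enumerate}
\item[$(1)$] $\Law(X_T)=\Law\big(Z_T+\Psi(Z)\big)$, and for all $z,z'\in\C$,
$$|\Psi(z)|\le CLT_*,\qquad |\Psi(z)-\Psi(z')|\le(K-1)\|z-z'\|_*.$$
\item[$(2)$] $\Psi(z)=\int_0^T\e^{(T-s)A}\tilde\beta_s(z)\,\d s$, where $\tilde\beta$ is Borel, $\tilde\beta_s(z)$ depends only on $z|_{[0,s]}$, and
$$|\tilde\beta_s(z)|\le CL,\qquad|\tilde\beta_s(z)-\tilde\beta_s(z')|\le\frac{CLK}{\sqrt{T-s}}\,\|z-z'\|_*.$$
\end{enumerate}
\end{thm}

Thus, as far as the law at time $T$ is concerned, every bounded adapted drift can be exchanged for a bounded drift which is a Lipschitz functional of the past of $Z$.

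Let $\gamma_\infty$ be the standard Gaussian product measure on $\R^\N$. We call a probability measure $\nu$ on $\H$ a \emph{$c$-Lipschitz Gaussian image} if it is the image of $\gamma_\infty$ under a Borel map $F:\R^\N\to\H$ such that
$$|F(\omega+k)-F(\omega)|\le c|k|_{\ell^2},\qquad\omega\in\R^\N,\ k\in\ell^2.$$
This amounts to Lipschitz transport from Wiener space, as in \cite{MS}. Let $\sigma_t^2=\int_0^t\e^{-2\kappa s}\d s$.

\begin{thm}\label{T1.2}
Assume {\bf (a1)}.
\begin{enumerate}
\item[$(1)$] Let {\bf (a2)} hold, and let $\Law(X_0)$ be a $c_0$-Lipschitz Gaussian image. Then $\Law(X_T)$ is a $c$-Lipschitz Gaussian image with
$$c=K\sup_{T-T_*\le t\le T}\big(c_0^2\e^{-2\kappa t}+\sigma_t^2\big)^{1/2}.$$
In particular, $c=K\sigma_T$ when $X_0$ is deterministic.
\item[$(2)$] Let $\kappa>0$, and let $b:\H\to\H$ be Borel with $|b|\le L$. Every invariant probability measure of $\d X_t=\{AX_t+b(X_t)\}\d t+\d W_t$ is a $c$-Lipschitz Gaussian image with
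$$c=\frac1{\sqrt{2\kappa}}\exp\Big[C\Big(\frac L{\sqrt\kappa}+\frac{L^2}\kappa\Big)\Big].$$
\end{enumerate}
\end{thm}

The equation in (2) is well posed in law by Girsanov's theorem. For existence and uniqueness of its invariant measure, see \cite{CG}. Let $\Phi$ be the standard normal distribution function, and let $\pi_d$ be the orthogonal projection onto $\operatorname{span}\{e_1,\dots,e_d\}\cong\R^d$.

\begin{cor}\label{C1.3}
Let $\nu$ be one of the measures in Theorem \ref{T1.2}, with its constant $c$.
\begin{enumerate}
\item[$(1)$] For every Borel set $B$ and $r>0$, the set $B^r=\{x:\operatorname{dist}(x,B)\le r\}$ satisfies
$$\nu(B^r)\ge\Phi\big(\Phi^{-1}(\nu(B))+r/c\big).$$
\item[$(2)$] For every $f\in C_b^1(\H)$ and every probability measure $\nu'$ on $\H$,
$$\Ent_\nu(f^2)\le2c^2\nu(|\nabla f|^2),\qquad W_2(\nu',\nu)^2\le2c^2\Ent(\nu'|\nu).$$
\item[$(3)$] Let $E$ be any Banach space, $\Theta:E\to\R$ convex and continuous, and $f\in C_b^1(\R^d;E)$. If $X\sim\nu$ and $N$ is an independent standard Gaussian vector in $\R^d$, then
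$$\E\,\Theta\big(f(\pi_dX)-\E f(\pi_dX)\big)\le\E\,\Theta\Big(\frac{\pi c}2\,\nabla f(\pi_dX)N\Big).$$
\end{enumerate}
\end{cor}

\paragraph{Remark 1.1.} (1) The form of $K$ is optimal. Take $\H=\R$, $A=-\kappa$ and $b(x)=L\operatorname{sgn}x$. The invariant density is proportional to $\e^{-\kappa x^2+2L|x|}$. By Corollary \ref{C1.3}(1), its value at the median $0$ is at least $1/(c\sqrt{2\pi})$. Computing this value gives
$$c\sqrt{2\kappa}\ge2\Phi(\sqrt2\Lambda)\,\e^{\Lambda^2},\qquad\Lambda=L/\sqrt\kappa.$$
So both $\Lambda$ and $\Lambda^2$ are needed in the exponent. For $L=0$ we recover the exact Gaussian constants.

(2) Adaptedness cannot be dropped. The law of $W_1+\operatorname{sgn}W_1$ gives no mass to $(-1,1)$, so it violates Corollary \ref{C1.3}(1) for every $c$.

(3) Take $\H=\R^d$, $A=0$, $X_0=0$ and $T=1$. A time-independent $\F_0$-measurable drift produces any Gaussian mixture with bounded centres. The F\"ollmer drift of an $L$-log-Lipschitz perturbation of the Gaussian measure is bounded by $L$. So both classes mentioned above are special cases, apart from the numerical constants and the choice of the source space.

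(4) For additive noise and bounded nonlinearity, Corollary \ref{C1.3} strengthens the Poincar\'e inequality in \cite[Theorem 1.2(1)]{W16}. It also removes the Dini condition, and its constant is uniform in time if $\kappa>0$. We do not treat the multiplicative noise or the unbounded nonlinear drift allowed in \cite{W16}. When $\H=\R^d$, we do not know whether the source $\R^\N$ can be replaced by $\R^d$.

\medskip

The proof has two ideas. The first is to cut $[0,T]$ into intervals which shrink towards $T$, and to postpone the effect of the drift by one interval. On each interval the drift is then a bounded displacement known in advance. We condition it on an intermediate position, in the spirit of Gy\"ongy's Markovian projection \cite{Gy}. This gives a transition kernel which is smooth in both variables.

The logarithm of the density of this kernel, relative to the Gaussian one, has derivatives which we can bound only by an unbounded weight $D$. The second idea is that $D$ can be chosen Lipschitz, by the dimension-free Harnack inequality of \cite{W97}. There is then a bounded Lipschitz vector field whose Gaussian divergence is $D$ up to a bounded term. Moving mass along this field absorbs the unbounded part of the problem. We conclude by Moser's deformation method \cite{Mo}; see \cite{CP} for a recent version of that method on $\R^d$.

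Section 2 solves the Gaussian divergence equation in a weighted class. Section 3 treats a single time interval. Theorem \ref{T1.1} is proved in Section 4, and its consequences in Section 5.

\section{Lipschitz solutions of the divergence equation}

In this section $\gamma$ is the standard Gaussian measure on $\R^d$, and $S$ is a symmetric matrix with $0<S\le I$. We write points of $\R^d\times\R^d$ as $\zeta=(\xi,n)$, regard $\xi$ as a parameter, and use the norm
$$\|\zeta\|=|\xi|+|Sn|.$$
For a locally Lipschitz $g$ with values in $\R$ or in Euclidean $\R^d$, let
$$|\partial g|(\zeta)=\limsup_{\zeta'\to\zeta}\frac{|g(\zeta')-g(\zeta)|}{\|\zeta'-\zeta\|},\qquad\Lip(g)=\sup|\partial g|.$$
Since $S\le I$, we have $|\nabla_ng|\le|\partial g|$ for real $g$. For a function $g$ and a vector field $v:\R^{2d}\to\R^d$, put
$$\bar g(\xi)=\int g(\xi,n)\,\gamma(\d n),\qquad\delta v=\<n,v\>-\operatorname{div}_nv.$$
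Identities involving $\delta$ hold for every $\xi$ and almost every $n$. If $v$ is bounded and Lipschitz, then $\overline{\delta v}=0$. The first lemma is standard.

\begin{lem}\label{L2.1}
There is a linear map $R$ from Lipschitz functions to vector fields such that
$$\delta Rg=g-\bar g,\qquad|Rg|\le\Lip(g),\qquad\Lip(Rg)\le2\Lip(g).$$
\end{lem}

\begin{proof}
Let $O_tg(\xi,n)=\E g(\xi,\e^{-t}n+\sqrt{1-\e^{-2t}}N)$ with $N\sim\gamma$, and set $Rg=\int_0^\infty\nabla_nO_tg\,\d t$. The identity follows from $\partial_tO_tg=-\delta\nabla_nO_tg$. The first bound follows from $\nabla_nO_tg=\e^{-t}O_t\nabla_ng$. For the second, we use
$$\nabla_nO_tg(\xi,n)=\frac{\e^{-t}}{\sqrt{1-\e^{-2t}}}\,\E\big[g(\xi,\e^{-t}n+\sqrt{1-\e^{-2t}}N)\,N\big].$$
Since $|\E[\psi(N)N]|\le\sup|\psi|$, the expectation has Lipschitz constant at most $\Lip(g)$. The prefactor has integral $\pi/2$.
\end{proof}

We call $D:\R^{2d}\to\R$ a \emph{weight} if
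\begin{equation}\label{WT}
D\ge1,\qquad\Lip(D)\le1,\qquad\bar D\le3.
\end{equation}
Given a weight, let $\X$ be the Banach space of locally Lipschitz functions with
$$\|g\|_\X:=\sup\frac{|g|\vee|\partial g|}D<\infty.$$
Functions in $\X$ may have unbounded gradient. The next lemma shows that the divergence equation nevertheless has a bounded Lipschitz solution.

\begin{lem}\label{L2.2}
There is a linear map $J$ from $\X$ to vector fields such that
$$\delta Jg=g-\bar g,\qquad\sup|Jg|+\Lip(Jg)\le C\|g\|_\X.$$
\end{lem}

\begin{proof}
Let $p=RD$, so that $|p|\le1$, $\Lip(p)\le2$ and $\delta p=D-\bar D$. Let $\chi_s$ be the flow of $\dot\xi=0$, $\dot n=p(\xi,n)$. By Gronwall's lemma, $\|\chi_s\zeta-\chi_s\zeta'\|\le\e^{2s}\|\zeta-\zeta'\|$. Define
$$E_s(\zeta)=\exp\Big[-\int_0^sD(\chi_r\zeta)\,\d r\Big],\qquad u(\zeta)=\int_0^\infty g(\chi_s\zeta)E_s(\zeta)\,\e^{-2s}\,\d s.$$
Since $D\ge1$,
\begin{equation}\label{ONE}
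\int_0^\infty D(\chi_s\zeta)E_s(\zeta)\,\d s=1,\qquad\zeta\in\R^{2d}.
\end{equation}
Put $a=\|g\|_\X$. Then \eqref{ONE} gives $|u|\le a$. Moreover,
$$|\partial(g\circ\chi_s)|\le a\e^{2s}D\circ\chi_s,\qquad|\partial E_s|\le E_s\int_0^s\e^{2r}\d r\le\tfrac12\e^{2s}E_s.$$
Hence the local Lipschitz constant of the integrand defining $u$ is at most $\frac32a\,(D\circ\chi_s)E_s$. Integrating along a segment, and using Fubini's theorem and \eqref{ONE}, we obtain $\Lip(u)\le\frac32a$.

By the flow property, the derivative of $s\mapsto u(\chi_s\zeta)$ at $s=0$ is $(D+2)u-g$. Thus $\<p,\nabla_nu\>=(D+2)u-g$ wherever $u(\xi,\cdot)$ is differentiable. It follows that
$$\delta(up)=u\,\delta p-\<p,\nabla_nu\>=g-k,\qquad k:=(\bar D+2)u.$$
Integrating in $n$ gives $\bar k=\bar g$. By \eqref{WT} and the bounds on $u$, we have $\Lip(k)\le9a$. So $Jg:=up+Rk$ has the required properties by Lemma \ref{L2.1}.
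\end{proof}

\begin{prp}\label{P2.3}
There is a universal $\varepsilon_0>0$ with the following property. Let $D$ be a weight and $\varepsilon\le\varepsilon_0$. Let $f\in C^2(\R^{2d})$ satisfy
\begin{equation}\label{FD}
|f|+|\partial f|+|\partial\nabla_nf|\le\varepsilon D
\end{equation}
and $\int\e^{f(\xi,n)}\gamma(\d n)=1$ for every $\xi$. Then there is $g:\R^{2d}\to\R^d$ with
$$\sup|g|+\Lip(g)\le C\varepsilon$$
such that, for every $\xi$, the map $n\mapsto n+g(\xi,n)$ sends $\gamma$ to $\e^{f(\xi,\cdot)}\gamma$.
\end{prp}

\begin{proof}
For $\psi\in\X$, let $\mathcal K\psi=\<J\psi,\nabla_nf\>$. Lemma \ref{L2.2} and \eqref{FD} give $\|\mathcal K\psi\|_\X\le C\varepsilon\|\psi\|_\X$. Choose $\varepsilon_0$ so that $C\varepsilon_0\le\frac12$. For $s\in[0,1]$, set
$$\psi_s=\sum_{i\ge0}s^i\mathcal K^if,\qquad v_s=J\psi_s.$$
Then $v_s$ is continuous in $s$, and $\sup|v_s|+\Lip(v_s)\le C\varepsilon$. Since $\psi_s=f+s\mathcal K\psi_s$,
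$$\delta v_s-s\<v_s,\nabla_nf\>=f-\bar\psi_s.$$
Fix $\xi$, and let $m_s$ be the Lebesgue density of the probability measure proportional to $\e^{sf(\xi,\cdot)}\gamma$. The last identity reads
$$-\operatorname{div}_n(m_sv_s)=(f-\bar\psi_s)\,m_s.$$
The function $f$ has at most linear growth, so $m_sv_s$ and its divergence are integrable. Integrating in $n$ gives $\bar\psi_s=\int fm_s\,\d n$. Therefore
$$\partial_sm_s+\operatorname{div}_n(m_sv_s)=0.$$
A continuous family of probability measures solving the continuity equation for a bounded Lipschitz field is transported by the flow of that field \cite[Proposition 8.1.8]{AGS}. Let $n_s$ solve $\dot n_s=v_s(\xi,n_s)$ with $n_0=n$, and define
$$g(\xi,n)=\int_0^1v_s(\xi,n_s)\,\d s.$$
Then $n+g(\xi,n)$ sends $m_0$ to $m_1$, and $|g|\le C\varepsilon$. Gronwall's lemma gives $\Lip(g)\le\e^{C\varepsilon}-1$.
\end{proof}

\section{Regularization of a bounded displacement}

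We now verify \eqref{FD} for a Gaussian vector displaced in an arbitrary measurable way. We keep the notation of Section 2 and put $\Sigma=I+S^2+S^4$.

\begin{lem}\label{L3.1}
There is a universal $\alpha_1>0$ with the following property. Let $0<\alpha\le\alpha_1$, and let $\varpi_u(\d a)$, $u\in\R^d$, be a Borel probability kernel supported in $\{|a|\le\alpha\}$. Let $N_1,N_2,N_3$ be independent with law $\gamma$. For $\xi\in\R^d$, let $a$ have conditional law $\varpi_{\xi+N_1}$ given $(N_1,N_2,N_3)$, and set
$$\nu_\xi=\Law\big(\Sigma^{-1/2}\{S^2N_1+S(N_2+a)+N_3\}\big).$$
Then there is $g$ with $\sup|g|+\Lip(g)\le C\alpha$ such that $n\mapsto n+g(\xi,n)$ sends $\gamma$ to $\nu_\xi$ for every $\xi$.
\end{lem}

\begin{proof}
We assume $\alpha\le\frac14$.

(a) \emph{The density.} Let
$$w(u,m)=\int\e^{\<a,m\>-|a|^2/2}\,\varpi_u(\d a).$$
The pair $(N_1,N_2+a)$ has density $w(\xi+n_1,n_2)$ with respect to $\gamma\otimes\gamma$. The vector $\hat N=\Sigma^{-1/2}(S^2N_1+SN_2+N_3)$ has law $\gamma$. Hence $\nu_\xi=\e^{f(\xi,\cdot)}\gamma$, where
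$$\e^{f(\xi,n)}=\E\big[w(\xi+N_1,N_2)\,\big|\,\hat N=n\big].$$
Given $\hat N=n$, the pair $(N_1,N_2)$ is Gaussian with mean $Mn$ and covariance $\Gamma=I-MM^*$, where $Mn=(S^2\Sigma^{-1/2}n,\,S\Sigma^{-1/2}n)$. The matrix $M^*M=(S^4+S^2)\Sigma^{-1}$ is at most $\frac23I$ and at most $S^2$. So $\frac13I\le\Gamma\le I$, and the linear map
$$\vartheta(\xi,n)=\Gamma^{-1/2}\big((\xi,0)+Mn\big)$$
satisfies $|\vartheta(\zeta)|\le\sqrt3\|\zeta\|$.

Let $N$ be standard Gaussian in $\R^{2d}$. For $\theta\in\R^{2d}$, put
$$l(\theta)=\alpha^{-1}\log w(\Gamma^{1/2}\theta),\qquad\varphi(\theta)=\log\E\e^{\alpha l(\theta+N)}.$$
Then $f=\varphi\circ\vartheta$. Also $|l(\theta)|\le|\theta|+1$, so $\varphi$ is smooth.

For $p\ge1$ or $p\le0$, Jensen's inequality gives
$$\int w(u,m)^p\,\gamma(\d m)\le\e^{(p^2-p)\alpha^2/2},\qquad u\in\R^d.$$
If $n\sim\gamma$ is independent of $N$, then $\Gamma^{1/2}(\vartheta(\xi,n)+N)$ has the law of $(\xi+N_1,N_2)$. Taking $p=\pm q/\alpha$, we get
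\begin{equation}\label{SG}
\int\E\e^{q|l|(\vartheta(\xi,n)+N)}\,\gamma(\d n)\le2\e^{q^2},\qquad q\ge1,\ \xi\in\R^d.
\end{equation}

(b) \emph{The weight.} Define
$$V_q(\theta)=\frac1q\log\E\e^{q|l|(\theta+N)},\qquad U(\theta)=\sup_{q\ge1}\{V_q(\theta)-2q\}.$$
We have $0\le V_q(\theta)\le|\theta|+1+\E|N|+q/2$ by Gaussian concentration. Thus $U$ is finite, and $U+2\ge V_1\ge0$. For $q'>q$, the Cameron--Martin formula and H\"older's inequality give the Gaussian case of the Harnack inequality in \cite{W97}:
$$V_q(\theta')\le V_{q'}(\theta)+\frac{|\theta-\theta'|^2}{2(q'-q)}.$$
With $q'=q+|\theta-\theta'|/2$, this yields $U(\theta')\le U(\theta)+2|\theta-\theta'|$. So $U$ is $2$-Lipschitz.

The function $V_q$ increases with $q$. Rounding $q$ up to an integer $k\ge2$, we obtain
$$U(\theta)\le2+\sup_{k\ge2}\frac1k\log\Big(\e^{-2k^2}\E\e^{k|l|(\theta+N)}\Big)\le2+\log\Big(1+\sum_{k\ge2}\e^{-2k^2}\E\e^{k|l|(\theta+N)}\Big).$$
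By \eqref{SG} and Jensen's inequality, $\overline{U\circ\vartheta}\le3$. Consequently
$$D:=1+\tfrac14(U\circ\vartheta+2)$$
is a weight in the sense of \eqref{WT}, and $1+V_1\circ\vartheta\le4D$.

(c) \emph{The derivatives.} We claim that
\begin{equation}\label{DER}
|\varphi|+|\nabla\varphi|+\|\nabla^2\varphi\|_{\rm op}\le C\alpha(1+V_1).
\end{equation}
Fix $\theta$, and abbreviate $V=V_1(\theta)$ and $l=l(\theta+N)$. By Jensen's inequality, $\E\e^{s|l|}\le\e^{sV}$ for $s\in[0,1]$, and $|\varphi|\le\alpha V$. The random variable $r=\e^{\alpha l-\varphi}$ has mean one and satisfies $|\log r|\le\alpha(|l|+V)$. For a unit vector $e$, write $N_e=\<N,e\>$. Gaussian integration by parts gives
\begin{equation}\label{IBP}
\nabla_e\varphi=\E[rN_e],\qquad\nabla_e\nabla_e\varphi=\E[r(N_e^2-1)]-(\E[rN_e])^2.
\end{equation}

Suppose first that $\alpha(1+V)\le1$. Since $\E\e^{|l|-V}=1$ and $x^4\le24\e^x$ for $x\ge0$, we have $\|l\|_{L^4}\le V+3$. Therefore
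$$\|r-1\|_{L^2}\le\alpha\big\||l|+V\big\|_{L^4}\big\|\e^{\alpha(|l|+V)}\big\|_{L^4}\le\alpha(2V+3)\e^{2\alpha V}\le C\alpha(1+V).$$
Both $N_e$ and $N_e^2-1$ are centred, so $r$ may be replaced by $r-1$ in \eqref{IBP}. The Cauchy--Schwarz inequality then gives \eqref{DER}.

Suppose next that $\alpha(1+V)>1$. We have $\E[r\log r]\le\log\E r^2\le4\alpha V$. By the entropy inequality,
$$\E[rN_e^2]\le4\E[r\log r]+4\log\E\e^{N_e^2/4}\le16\alpha V+2\le18\alpha(1+V).$$
Hence \eqref{IBP} gives $|\nabla_e\varphi|\le5\alpha(1+V)$ and $-1\le\nabla_e\nabla_e\varphi\le18\alpha(1+V)$. This proves \eqref{DER}.

Since $|\vartheta(\zeta)|\le\sqrt3\|\zeta\|$, (b) and \eqref{DER} imply \eqref{FD} with $\varepsilon=C\alpha$. If $\alpha_1$ is small enough, Proposition \ref{P2.3} applies and proves the lemma.
\end{proof}

We return to $\H$ and write $Q_\tau=\int_0^\tau\e^{2sA}\d s$. This operator is of trace class by {\bf (a1)}, and $\|Q_\tau\|\le\tau$. The next result is the main step of the paper. Note that the joint law of $(Y,\Delta)$ in it is arbitrary.

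\begin{prp}\label{P3.2}
Assume {\bf (a1)}. There is a universal $\alpha_0>0$ with the following property. Let $\tau>0$ and $0<\alpha\le\alpha_0$. Let $Y,\Delta$ be $\H$-valued random variables with $|\Delta|\le\alpha\sqrt\tau$, and let $\eta\sim N(0,Q_\tau)$ be independent of $(Y,\Delta)$. Then there is $G:\H\times\H\to\H$ such that
\begin{equation}\label{GB}
|G|\le C\alpha\sqrt\tau,\qquad|G(y,x)-G(y',x')|\le C\alpha\big(|y-y'|+|x-x'|\big),
\end{equation}
and
\begin{equation}\label{GL}
\Law\big(\e^{\tau A}(Y+\Delta)+\eta\big)=\Law\big(\e^{\tau A}Y+\eta+G(Y,\eta)\big).
\end{equation}
\end{prp}

\begin{proof}
(a) Let $\H=\R^d$. Put $h=\tau/3$, $S=\e^{hA}$ and $Q=Q_h$. These matrices commute, and $Q_\tau=Q\Sigma\ge Q$. Since $\int_0^h\e^{-2\lambda s}\d s\ge h\e^{-2\lambda h}$ for $\lambda\ge0$,
\begin{equation}\label{SM}
\|Q^{-1/2}S\|\le h^{-1/2}.
\end{equation}
We may realize $\eta$ as $Q^{1/2}(S^2N_1+SN_2+N_3)$, with independent standard Gaussian vectors $N_i$ which are also independent of $(Y,\Delta)$. Set $\xi=Q^{-1/2}SY$ and $a=Q^{-1/2}S^2\Delta$. Then $|a|\le\sqrt3\alpha$, and
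$$\e^{\tau A}(Y+\Delta)+\eta=Q^{1/2}\big\{S^2(\xi+N_1)+S(N_2+a)+N_3\big\}.$$
The law of the right side depends only on the joint law of $(\xi+N_1,a)$, because $(N_2,N_3)$ is independent of this pair.

Let $\varpi_u$ be the conditional law of $a$ given $\xi+N_1=u$, chosen with support in $\{|a|\le\sqrt3\alpha\}$ for every $u$. We replace $a$ by a new variable whose conditional law given $(Y,N_1,N_2,N_3)$ is $\varpi_{\xi+N_1}$. This does not change the joint law of $(\xi+N_1,a)$. Take $\alpha_0=\alpha_1/\sqrt3$, and let $g$ be given by Lemma \ref{L3.1}. Conditioning on $Y$, we find that the left side of \eqref{GL} is the law of
$$\e^{\tau A}Y+Q_\tau^{1/2}\{n+g(\xi,n)\},$$
where $n\sim\gamma$ is independent of $Y$. So \eqref{GL} holds for
\begin{equation}\label{GD}
G(y,x)=Q_\tau^{1/2}\,g\big(Q^{-1/2}Sy,\;Q_\tau^{-1/2}x\big).
\end{equation}
By \eqref{SM} and the definition of the norm $\|\cdot\|$,
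$$\big\|\big(Q^{-1/2}Sy,\;Q_\tau^{-1/2}x\big)\big\|\le h^{-1/2}(|y|+|x|).$$
Together with $\|Q_\tau^{1/2}\|\le\sqrt\tau$, this proves \eqref{GB}.

(b) Let $\dim\H=\infty$. Apply (a) to $(\pi_dY,\pi_d\Delta,\pi_d\eta)$, and compose the resulting map with $\pi_d$ in both arguments. This gives maps $G_d$ on $\H\times\H$ which satisfy \eqref{GB} uniformly in $d$. By \eqref{GD}, they take values in the compact set $\{Q_\tau^{1/2}x:|x|\le C\alpha\}$. By the Arzel\`a--Ascoli theorem, a subsequence converges pointwise to a map $G$ satisfying \eqref{GB}. Along this subsequence, the random variables on both sides of the finite-dimensional identity \eqref{GL} converge almost surely. So \eqref{GL} holds for $G$.
\end{proof}

\section{Proof of Theorem \ref{T1.1}}

We may assume $L>0$. Let $t_0=T-T_*$.

(a) \emph{The remote past.} If $t_0>0$, then $T_*=1/\kappa$, and $H_0:=\int_0^{t_0}\e^{(t_0-s)A}\beta_s\,\d s$ satisfies $|H_0|\le LT_*$. The progressively measurable process
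$$\beta'_s=1_{\{s\ge t_0\}}\big(\beta_s+T_*^{-1}\e^{(s-t_0)A}H_0\big)$$
produces the same $X_T$ as $\beta$. So we may assume that $\beta=0$ on $[0,t_0)$ and $|\beta|\le2L$.

(b) \emph{The partition.} Let $m=1+\lfloor16\Lambda^2/\alpha_0^2\rfloor$ and $h=T_*/(m+1)$. Put
$$h_j=h\quad(0\le j<m),\qquad h_j=2^{m-1-j}h\quad(j\ge m),\qquad t_{j+1}=t_j+h_j.$$
Then $t_j\uparrow T$, $h_j\le2h_{j+1}$ and $T-t_j\le(m+1)h_j$. The numbers $\alpha_j=4L\sqrt{h_j}$ satisfy
\begin{equation}\label{SUM}
\alpha_j\le\alpha_0\ \text{(the constant of Proposition \ref{P3.2})},\qquad\sum_j\alpha_j\le8\Lambda\sqrt{m+1}\le C(\Lambda+\Lambda^2).
\end{equation}
Here and below, $\alpha_j$ with a running index always means $4L\sqrt{h_j}$.

(c) \emph{Postponing the drift.} Let $\Delta_{-1}=0$. For $j\ge0$, put
$$\Delta_j=\int_{t_j}^{t_{j+1}}\e^{(t_{j+1}-s)A}\beta_s\,\d s,\qquad\eta_j=Z_{t_{j+1}}-\e^{h_jA}Z_{t_j},\qquad Y_j=X_{t_j}-\Delta_{j-1}.$$
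Then $Y_0=Z_{t_0}$, $Y_j\to X_T$ almost surely, and
$$Y_{j+1}=\e^{h_jA}(Y_j+\Delta_{j-1})+\eta_j.$$
The pair $(Y_j,\Delta_{j-1})$ is $\F_{t_j}$-measurable, while $\eta_j\sim N(0,Q_{h_j})$ is independent of $\F_{t_j}$. Also $|\Delta_{j-1}|\le4Lh_j=\alpha_j\sqrt{h_j}$. So Proposition \ref{P3.2} applies with $\tau=h_j$ and $\alpha=\alpha_j$. Let $G_j$ be the map it provides.

(d) \emph{The functional.} For $z\in\C$, define $R_0(z)=0$ and
\begin{align*}
\Gamma_j(z)&=G_j\big(z_{t_j}+R_j(z),\;z_{t_{j+1}}-\e^{h_jA}z_{t_j}\big),\\
R_{j+1}(z)&=\e^{h_jA}R_j(z)+\Gamma_j(z).
\end{align*}
The variables $\hat Y_j=Z_{t_j}+R_j(Z)$ are $\F_{t_j}$-measurable. They satisfy $\hat Y_0=Y_0$ and
$$\hat Y_{j+1}=\e^{h_jA}\hat Y_j+\eta_j+G_j(\hat Y_j,\eta_j).$$
Since $\eta_j$ is independent of both $Y_j$ and $\hat Y_j$, induction and \eqref{GL} give $\Law(\hat Y_j)=\Law(Y_j)$ for every $j$.

By \eqref{GB}, $|\Gamma_j|\le CLh_j$. Hence
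$$\Psi(z):=\sum_{j\ge0}\e^{(T-t_{j+1})A}\Gamma_j(z)=\lim_{j\to\infty}\e^{(T-t_j)A}R_j(z)$$
exists, and $|\Psi|\le CLT_*$. Almost surely,
$$\e^{(T-t_j)A}\hat Y_j\to Z_T+\Psi(Z),\qquad\e^{(T-t_j)A}Y_j\to X_T.$$
This proves the identity of laws in (1).

Let $r_j$ be the Lipschitz constant of $R_j$ with respect to $\|\cdot\|_*$. By \eqref{GB}, the Lipschitz constant of $\Gamma_j$ is at most $C\alpha_j(r_j+3)$. Thus $r_{j+1}+3\le(1+C\alpha_j)(r_j+3)$, and
$$\sup_jr_j\le3\big(\e^{C\sum_j\alpha_j}-1\big)\le\e^{3C\sum_j\alpha_j}-1.$$
In view of \eqref{SUM}, this completes the proof of (1).

(e) \emph{The new drift.} Let $\tilde\beta_s=0$ for $s<t_1$, and
$$\tilde\beta_s(z)=h_{j+1}^{-1}\e^{(s-t_{j+1})A}\Gamma_j(z),\qquad t_{j+1}\le s<t_{j+2}.$$
This depends only on $z|_{[0,s]}$, is bounded by $CL$, and satisfies $\int_0^T\e^{(T-s)A}\tilde\beta_s\,\d s=\Psi$. Its Lipschitz constant is at most
$$\frac{C\alpha_jK}{h_{j+1}}\le\frac{CLK}{\sqrt{h_j}}\le\frac{CLK\sqrt{m+1}}{\sqrt{T-s}}.$$
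Since $\sqrt{m+1}\le C(1+\Lambda)$, assertion (2) follows after enlarging the constant in $K$.\qed

\paragraph{Remark 4.1.} The functional $\Psi$ gains spatial regularity. For $\rho\in[0,\frac12)$, we have $\|(-A)^\rho Q_\tau^{1/2}\|\le\tau^{1/2-\rho}$. By \eqref{GD}, both bounds in \eqref{GB} therefore hold for $(-A)^\rho G$ with an extra factor $\tau^{-\rho}$. They pass to the limit $d\to\infty$ by lower semicontinuity. Since $\sum_j\alpha_jh_j^{-\rho}<\infty$, the map $\Psi$ is bounded and Lipschitz from $\C$ into the domain of $(-A)^\rho$. For the heat equation on $(0,1)$, this domain embeds in $C[0,1]$ when $\rho>\frac14$.

\section{Proofs of Theorem \ref{T1.2} and Corollary \ref{C1.3}}

\begin{proof}[Proof of Theorem \ref{T1.2}]
(1) Let $\{\phi^i\}$ be an orthonormal basis of $L^2([0,T];\H)$, and put $y^i_t=\int_0^t\e^{(t-s)A}\phi^i_s\,\d s$. For $k\in\ell^2$, the Cauchy--Schwarz inequality gives
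$$\Big|\sum_ik_iy^i_t\Big|\le\sigma_t|k|_{\ell^2}.$$
By the It\^o--Nisio theorem, $\sum_i\omega_iy^i$ converges in $\C$ for $\gamma_\infty$-almost every $\omega$, and its law is that of the stochastic convolution \cite[Section 3.5]{Bo}. The set of convergence is invariant under $\ell^2$-translations.

Let $F_0$ be a $c_0$-Lipschitz map sending $\gamma_\infty$ to $\Law(X_0)$. As $X_0$ is independent of $W$, the path
$$z_t(\omega',\omega)=\e^{tA}F_0(\omega')+\sum_i\omega_iy^i_t$$
has the law of $Z$ under $\gamma_\infty\otimes\gamma_\infty$. Translating $(\omega',\omega)$ by $(k',k)$ changes $z_t$ by at most
$$c_0\e^{-\kappa t}|k'|+\sigma_t|k|\le\big(c_0^2\e^{-2\kappa t}+\sigma_t^2\big)^{1/2}\big(|k'|^2+|k|^2\big)^{1/2}.$$
Put $F=z_T+\Psi(z)$ on the set of convergence, and $F=0$ elsewhere. Theorem \ref{T1.1} gives the assertion.

(2) Let $\nu$ be invariant, and let $\mu=N(0,(-2A)^{-1})$. For the solution with initial law $\nu$, we have $X_t\sim\nu$, $\Law(Z_t)\to\mu$ weakly, and $|X_t-Z_t|\le L/\kappa$. The laws of $(X_t,Z_t)$, $t\in\N$, are tight. Any limit point is a coupling $(X_0,X_0')$ of $\nu$ and $\mu$ with $|X_0-X_0'|\le L/\kappa$.

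By Girsanov's theorem, there is a weak solution starting at $X_0$ on a space where this pair is $\F_0$-measurable. For $T=1/\kappa$,
$$X_T=\e^{TA}X_0'+\int_0^T\e^{(T-s)A}\big\{b(X_s)+\kappa\e^{sA}(X_0-X_0')\big\}\d s+\int_0^T\e^{(T-s)A}\d W_s.$$
So $\nu$ is the law at time $T$ of a process satisfying {\bf (a2)}, with initial law $\mu$ and drift bounded by $2L$. The measure $\mu$ is a $c_0$-Lipschitz Gaussian image with $c_0=(2\kappa)^{-1/2}$. For this value, $c_0^2\e^{-2\kappa t}+\sigma_t^2=(2\kappa)^{-1}$ for every $t$. Now apply (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.3}]
For $\gamma_\infty$, with the $\ell^2$-distance and $c=1$, these are the classical inequalities of Borell and Sudakov--Tsirelson, Gross, Talagrand, and Maurey--Pisier; see \cite{Bo,Ta,Pi}. We transfer them by the map $F$.

For (1), the $\ell^2$-enlargement of $F^{-1}(B)$ by $r/c$ is contained in $F^{-1}(B^r)$.

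For (2), the gradient of $f\circ F$ along $\ell^2$ has norm at most $c|\nabla f|\circ F$. If $\nu'=\varrho\,\nu$, then $(\varrho\circ F)\gamma_\infty$ has image $\nu'$ under $F$, and its entropy relative to $\gamma_\infty$ is $\Ent(\nu'|\nu)$. The map $F$ multiplies the quadratic cost of a coupling by at most $c^2$.

For (3), the map $F_d=\pi_dF$ is almost everywhere differentiable along $\ell^2$, with derivative of operator norm at most $c$ \cite[Section 5.11]{Bo}. The Maurey--Pisier inequality bounds the left side of (3) by
$$\E\,\Theta\Big(\frac\pi2\,\nabla f(F_d(\omega))\,\nabla F_d(\omega)\omega'\Big),$$
where $\omega$ and $\omega'$ are independent with law $\gamma_\infty$. Given $\omega$, the vector $\nabla F_d(\omega)\omega'$ is centred Gaussian with covariance at most $c^2I$. Add a conditionally independent centred Gaussian vector to make the covariance equal to $c^2I$. By Jensen's inequality this can only increase the expectation, and (3) follows.
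\end{proof}

\end{document}
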